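\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Correlation Decay for Maximum Weight Matchings on Bipartite Graphs with Arbitrary Continuous Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
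\maketitle

\begin{abstract}
Lam and Sen asked whether the maximum weight matching on graphs of bounded degree has uniform correlation decay for every continuous distribution of the edge weights. We prove that it does on all bipartite graphs. The distribution may be singular, heavy-tailed, or concentrated in an arbitrarily short interval away from zero. The decay is exponential when the distribution has a finite mean and a bounded, almost everywhere continuous density, whatever its support. As consequences, we obtain almost sure uniqueness of the ground state on every bipartite graph of bounded degree, including $\mathbb Z^d$, and correlation decay for the disordered monomer-dimer model on these graphs that is uniform in the temperature.
\end{abstract}

\section{Introduction}
Let $G$ be a finite graph whose edges carry independent weights $w_e$ with a common atomless law $F$. Almost surely a single matching maximizes the total weight. We call it the maximum weight matching (MWM) and denote it by $\M_G$. Replica symmetry, which underlies the predictions of M\'ezard and Parisi for random matching problems \cite{MP}, suggests that the weights near an edge should decide whether it belongs to $\M_G$.

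Lam and Sen \cite{LS} gave this expectation a precise form. For an edge $e$, let $\bB_e^r(G)$ be the subgraph induced by the vertices within distance $r$ of an endpoint of $e$, and let $\partial\bB_e^r(G)$ be the set of its vertices that have a neighbor outside it. We use the symbol $\setminus$ for the deletion of vertices or edges. Put
\[
\varrho_r(G,e):=\E\sup_{A\subseteq\partial\bB_e^r(G)}\big|\ind_{\{e\in\M_{\bB_e^r(G)}\}}-\ind_{\{e\in\M_{\bB_e^r(G)\setminus A}\}}\big|.
\]
The supremum is inside the expectation, so the boundary condition $A$ may depend on all the weights.

\begin{question}[{\cite[Question 1.2]{LS}}]\label{q}
Let $F$ be any atomless law on $[0,\infty)$ and let $D\ge2$. Does $\varrho_r(G,e)$ tend to zero as $r\to\infty$, uniformly over all graphs $G$ of maximum degree at most $D$ and all edges $e$? If so, at what rate?
\end{question}

Two kinds of laws make the question hard. If $F$ is uniform on $[1,1.01]$, say, then no edge is light enough to be discarded, and the problem is close to a perfect matching problem, where parity can carry information over long distances. If $F$ is singular, then an arbitrarily small shift of a single weight can give a mutually singular law, which rules out the usual changes of measure.

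\subsection{Main results}
We answer Question~\ref{q} on bipartite graphs, for every $F$. The proof allows deterministic offsets on the edges and weights on the uncovered vertices (monomers), so we work in the following model. The setting of \cite{LS} is the case $c\equiv0$, $\nu\equiv0$.

\begin{ass}\label{ass}
The graph has maximum degree at most $D$, where $D\ge2$. The weight of a matching $M$ is
\[
w_M=\sum_{e\in M}w_e+\sum_{v\text{ not covered by }M}\nu_v,\qquad w_e=\xi_e+c_e.
\]
The $\xi_e$ are i.i.d.\ with an atomless law $F$ on $\R$. The numbers $c_e$ and $\nu_v$ are deterministic and satisfy $|c_e|\le\Gamma$ and $\nu_v\ge-\Lambda$. Here $\Gamma,\Lambda\in[0,\infty)$, and $2\Gamma$ is smaller than the diameter of the support of $F$.
\end{ass}

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, there is a sequence $\delta_r\to0$, depending only on $D,F,\Gamma,\Lambda$, such that
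\[
\varrho_r(G,e)\le\delta_r\qquad\text{whenever $\bB_e^r(G)$ is bipartite.}
\]
\end{thm}

The theorem covers all locally tree-like graphs, the hexagonal lattice and $\mathbb Z^d$. For exponential weights, Gamarnik, Nowicki and Swirszcz \cite{GNS} proved correlation decay on regular and Poisson Galton--Watson trees. Lam and Sen \cite{LS} treated arbitrary trees of bounded degree and graphs of maximum degree three, again for exponential weights. Both works use the memoryless property. For more general laws, Enriquez, Liu, M\'enard and Perchet \cite{ELMP} proved local weak convergence of the MWM when the limit is a unimodular Galton--Watson tree. Kang and Liu \cite{KL} then proved correlation decay on these trees, allowing unbounded degrees, under a condition on the support of $F$ near its maximum. Their arguments rest on distributional equations for the cavity messages, which are not available on irregular graphs or in the presence of cycles.

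\begin{thm}\label{thm:exp}
Suppose in addition that $F$ has a finite mean and a bounded density that is continuous Lebesgue almost everywhere. Then there are $C,\alpha>0$, depending only on $D,F,\Gamma,\Lambda$, such that
\[
\varrho_r(G,e)\le Ce^{-\alpha r}\qquad\text{whenever $\bB_e^r(G)$ is bipartite.}
\]
\end{thm}

This includes the uniform law on any interval. It also includes arbitrary weights $c_e\in[0,1]$ perturbed by Gaussian noise of any fixed positive variance. By a union bound, the exact optimum of such an instance on a bipartite graph with $n$ vertices can, with high probability, be read off from balls of radius $O(\log n)$.

We turn to the consequences. A \emph{ground state} of an infinite graph is a matching whose weight cannot be increased by changing finitely many edges.

\begin{cor}\label{cor:gs}
Under Assumption~\ref{ass}, an infinite bipartite graph almost surely has exactly one ground state. Whether an edge $e$ belongs to it is determined by the weights in a ball of finite random radius, and this radius exceeds $r$ with probability at most $\varrho_r(G,e)$.
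\end{cor}

On $\mathbb Z^d$, Krishnan and Ray \cite{KR} showed, for a class of absolutely continuous laws, that the ground states of large tori converge to a limit that is a function of the weights. Corollary~\ref{cor:gs} concerns all ground states and uses no symmetry. Theorem~\ref{thm:main} also verifies \cite[Assumption 1.5]{LS} on every bipartite graph of bounded degree. The local weak convergence theorem and the law of large numbers of \cite{LS} therefore apply whenever the local limit is such a graph.

At inverse temperature $\beta$, the monomer-dimer measure gives the matching $M$ a probability proportional to $e^{\beta w_M}$. Define $\varrho_r^\beta$ in the same way as $\varrho_r$, with the indicators replaced by the probabilities that $e$ is present. Exponential decay at each fixed $\beta$ is known \cite{LS2}, but the rate obtained there vanishes as $\beta\to\infty$.

\begin{cor}\label{cor:beta}
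Under Assumption~\ref{ass}, $\varrho_r^\beta(G,e)\to0$ as $r\to\infty$, uniformly over $\beta\in(0,\infty)$, bipartite graphs $G$ and edges $e$.
\end{cor}

We do not settle Question~\ref{q} for balls that contain odd cycles. Bipartiteness is needed for the monotonicity in Lemma~\ref{lem:basic} and for the rerouting of alternating paths in Lemma~\ref{lem:reroute}.

\subsection{A brief sketch of proof}
As in \cite{AS,LS}, we study the bonus of a root $o$, which is the loss in optimal weight when $o$ is deleted. We first dominate all boundary conditions at distance $r$ by a slowly varying change of the monomer weights. Such a change is equivalent to shifting every edge weight by $O(1/r)$. It therefore suffices to show that small shifts of all the edge weights hardly change the law of the bonus.

Fix a level $s$, and call a vertex pivotal if deleting it moves the bonus across $s$. Since $F$ is atomless, the effect of the shifts on the probability of exceeding $s$ is at most $o(1)$ times the expected number of pivotal vertices. On the other hand, changing all monomer weights by at most $\Delta$ changes the bonus by at most $\Delta$. We show that a bounded modification of the edge weights turns a pivotal vertex into a place where such a change of the monomer weights is decisive. It follows that the first perturbation is weaker than the second. This scheme is the enhancement method of Aizenman and Grimmett \cite{AG}; see also \cite{BBR}.

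The main work is the local modification. A pivotal vertex $x$ is joined to $o$ by an optimal alternating path. We change weights near $x$ only in the direction that favors the MWM of the graph without $x$, in small steps along the path and in large steps off it. Eventually the path is no longer optimal, and we prove that the path which replaces it must end near $x$. Monotone modifications that create a monomer on a disagreement path appear in \cite{KR}, where edges are switched off altogether. The role of monomers in ending long alternating paths is central in W\"astlund's work \cite{W}. Here no edge can be switched off, and a weight next to a gap in the support of $F$ cannot even be moved by a small step. A separate counting argument shows that such weights obstruct only a small fraction of the pivotal vertices.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the facts we need about bonuses and alternating paths. Section~\ref{sec:decay} carries out the local modification and proves Theorems~\ref{thm:main} and~\ref{thm:exp}. The two corollaries are proved in Section~\ref{sec:cons}.

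\section{Preliminaries}\label{sec:prelim}
In this section and the next, $H$ is a finite connected bipartite graph with a root $o$, and Assumption~\ref{ass} is in force. We write $|v|$ for the distance from $o$ to $v$, $V_+$ for the side containing $o$, and $V_-$ for the other side. Let $\sigma_v=\pm1$ for $v\in V_\pm$. Weights are \emph{generic} if distinct matchings have distinct weights, which holds almost surely. Set
\[
\omega(t):=\sup_{u\in\R}F([u,u+t]).
\]
This function is subadditive, and $\omega(t)\to0$ as $t\downarrow0$ because $F$ is atomless.

\subsection{Bonuses and the cavity recursion}
Let $\W_H$ be the weight of $\M_H$, and let $\B(v,H):=\W_H-\W_{H\setminus v}$ be the bonus of $v$. The following identities are taken from \cite[Section 2]{LS}, with monomer weights included. Splitting according to the partner of $v$ gives
\begin{equation}\label{eq:rec}
\B(v,H)=\max\Big\{\nu_v,\ \max_{u\sim v}\big(w_{(uv)}-\B(u,H\setminus v)\big)\Big\}.
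\end{equation}
In particular,
\begin{equation}\label{eq:size}
0\le\B(o,H)-\nu_o\le\max_{e\ni o}(w_e+2\Lambda)_+.
\end{equation}
For $e=(uv)$, comparing $w_e+\W_{H\setminus\{u,v\}}$ with $\W_{H\setminus e}$ gives, for generic weights,
\begin{equation}\label{eq:crit}
e\in\M_H\iff w_e>\B(u,H\setminus e)+\B(v,H\setminus u).
\end{equation}

For $\chi:V(H)\to\R$, let $f(\chi)$ be the value of $\B(o,H)$ when the monomer weights are $\nu_v+\sigma_v\chi_v$. For generic weights, $\M_H\triangle\M_{H\setminus o}$ is a path starting at $o$, possibly trivial, since switching any other component would improve one of the two matchings. Denote this path by $\sP$ and its far end by $\sz$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] The function $f$ is nondecreasing in each $\chi_v$, and $f(\chi+\delta)=f(\chi)+\delta$ for constants $\delta$. For $u\in V_+\setminus\{o\}$ and $v\in V_-$,
\begin{equation}\label{eq:mono}
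\B(o,H\setminus v)\le\B(o,H)\le\B(o,H\setminus u).
\end{equation}
\item[(b)] If $\chi_o=0$, then $f(\chi)$ is the bonus for the monomer weights $\nu$ and the edge weights $w_{(uv)}-\chi_u+\chi_v$, where $u\in V_+$ and $v\in V_-$.
\item[(c)] The bonus is a monotone, continuous, piecewise linear function of each single $w_e$. At generic weights, $|\partial\B(o,H)/\partial w_e|=\ind_{\{e\in\sP\}}$ and $\partial f/\partial\chi_v=\ind_{\{v=\sz\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:rec}, the quantity $\sigma_v\B(v,\cdot)$ is a maximum or a minimum of $\sigma_v\nu_v+\chi_v$ and of the same quantities at the neighbors, shifted by edge weights. Induction gives the first two claims in (a). Deleting a vertex amounts to sending its monomer weight to $+\infty$, which gives \eqref{eq:mono}. In (b), the two weightings of a matching differ by $\sum_v\sigma_v\chi_v$, and this sum is the same for $H$ and $H\setminus o$. For (c), each of $\W_H$ and $\W_{H\setminus o}$ is constant in $w_e$ or has the form $\max(\text{const},w_e+\text{const})$, so their difference is monotone. The derivatives are read off from the two optimal matchings.
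\end{proof}

Part (b) is the gauge invariance of the model; see \cite[Section 2]{KR}.

\subsection{Local bounds for bonuses}
Choose $b_0\ge0$ with $\prob(\xi_e+\Gamma>b_0)\le1/(2D^3)$, and put $h=b_0+2\Lambda$. For $r\ge3$, let $k=\lfloor r/3\rfloor$ and
\[
\phi_v:=h\min\{1,(|v|-k)_+/k\}.
\]

\begin{lem}\label{lem:sandwich}
With probability at least $1-2^{-k}$, every set $A\subseteq\{v:|v|\ge r\}$ satisfies
\[
f(-\phi)\le\B(o,H\setminus A)\le f(\phi).
\]
\end{lem}

\begin{proof}
There are at most $D^{3k}$ paths of length $k$ starting at distance $2k$ from $o$. Outside an event of probability $2^{-k}$, each of them has an edge of weight at most $b_0$. Then every path from $o$ to $A$ has such an edge with both endpoints at distance at least $2k$.

Let $M_1$ be optimal in $H\setminus A$ for $\nu$, and let $M_2$ be optimal in $H\setminus o$ for $\nu+\sigma\phi$. Let $P$ be the component of $o$ in $M_1\triangle M_2$. Suppose first that $P$ avoids $A$ and ends at $z$. Exchanging the two matchings along $P$ gives a matching of $H\setminus(A\cup\{o\})$ and a matching of $H$. If $z\in V_+$, the monomer at $z$ passes from the first matching to the second. If $z\in V_-$, it passes from the second to the first. In either case the sum of the two weights increases by $\phi_z\ge0$.

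If $P$ meets $A$, it does so at its last vertex. Choose an edge of $P$ as in the first paragraph and remove it from the matching that contains it. This loses at most $b_0+2\Lambda=h$, because the values of $\sigma\phi$ at its two endpoints cancel. The component of $o$ now avoids $A$ and ends at a vertex where $\phi=h$, so the exchange recovers the loss.

In both cases we obtain $\B(o,H\setminus A)\le f(\phi)$. The other inequality follows in the same way, with $M_1$ optimal in $H$ for $\nu-\sigma\phi$ and $M_2$ optimal in $H\setminus(A\cup\{o\})$ for $\nu$.
\end{proof}

Let $e=(uv)$, and suppose that $\bB_e^r(G)$ is bipartite. Apply the lemma to the component of $u$ in $\bB_e^r(G)\setminus e$ and to the component of $v$ in $\bB_e^r(G)\setminus u$. Neither contains $e$. Conditioning on all weights other than $w_e$ and using \eqref{eq:crit}, we get
\begin{equation}\label{eq:reduce}
\varrho_r(G,e)\le2^{1-k}+2\sup\E\,\omega\big(f(\phi)-f(-\phi)\big),
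\end{equation}
where the supremum is over all $(H,o,c,\nu)$ allowed by Assumption~\ref{ass}.

\subsection{Alternating paths}\label{sec:alt}
Fix $s\ne\nu_o$. Let $H^*$ be obtained from $H$ by attaching a leaf $o^*$ to $o$, with $w_{(oo^*)}=s$ and $\nu_{o^*}=0$. The weights on $H^*$ are almost surely generic, and $(oo^*)\in\M_{H^*}$ if and only if $s>\B(o,H)$. Two matchings of $H^*$ \emph{have the same state} if both contain $(oo^*)$ or neither does.

A vertex $x\in V(H)\setminus\{o\}$ is \emph{pivotal} if $\M_{H^*}$ and $\M_{H^*\setminus x}$ have different states. Equivalently, $s$ lies between $\B(o,H)$ and $\B(o,H\setminus x)$. Write
\[
I_x=I_x(s):=\prob(x\text{ is pivotal}).
\]
Sums involving $I_x$ are always over $x\ne o$.

Fix $x$ and generic weights, and regard $N:=\M_{H^*\setminus x}$ as a matching of $H^*$. Call the vertices on the side of $x$ \emph{even} and the others \emph{odd}. Direct the edges outside $N$ from even to odd and the edges of $N$ from odd to even. The \emph{gain} of an edge $(uv)$ is $w_{(uv)}-\nu_u-\nu_v$ if it lies outside $N$, and the negative of this if it lies in $N$. Let $\gamma(\cdot)$ denote total gain.

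A \emph{source} is an uncovered even vertex or a covered odd vertex. An \emph{exit} is an even vertex or an uncovered odd vertex. A set $X$ of edges is a matching exactly when $X\triangle N$ is a vertex-disjoint union of directed cycles and of directed paths from sources to exits. In that case $w_X-w_N=\gamma(X\triangle N)$.

An \emph{escape} from a vertex is a directed path, possibly trivial, from that vertex to an exit. No edge is directed into $x$. By the optimality of $N$, every directed cycle has negative gain, and so does every nontrivial escape from a source other than $x$. Hence $\M_{H^*}=N\triangle Y$, where $Y$ is the escape from $x$ of largest gain. The vertex $x$ is pivotal exactly when $Y$ ends at $o^*$. We then call $Y=(x_0=x,x_1,\dots,x_m=o^*)$ the \emph{route}, and write $Y_j=(x_j,\dots,x_m)$.

We say that $w'$ is a \emph{push} of $w$ if $w'\ge w$ on $N$ and $w'\le w$ off $N$. A push does not increase any gain, and $N$ remains the MWM of $H^*\setminus x$.

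\begin{lem}[Rerouting]\label{lem:reroute}
Let $x$ be pivotal with route $Y$, and let $w'$ be a push of $w$. Let $\chi\ge0$ with $\chi_{o^*}=0$, and let $\nu'$ equal $\nu-\chi$ on even vertices and $\nu+\chi$ on odd vertices. Let $X$ be a MWM for $(w',\nu')$, either of $H^*$ or of $H^*\setminus y$ for an odd interior vertex $y$ of $Y$. Suppose that $X$ has the same state as $N$.

Let $j$ be the largest index such that $x_j$ is incident to an edge of $X\triangle N$, with $j=0$ if there is none. Then the component of $x_j$ in $X\triangle N$ is a directed path, possibly trivial. Its part $Z$ from $x_j$ onwards is an escape, and the last vertex $z$ of $Z$ satisfies
\begin{equation}\label{eq:reroute}
\chi_z<\sum_{e\in Y_j}|w'_e-w_e|.
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma'$ be the gain for $(w',\nu')$. Passing from $\nu$ to $\nu'$ adds $\chi_u-\chi_v$ to the gain of an edge directed from $u$ to $v$. Directed cycles therefore still have negative gain, so $X\triangle N$ contains none. Thus $Z$ is an escape, and $z\ne o^*$ because $X$ and $N$ have the same state.

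Erase the cycles from the walk formed by $(x_0,\dots,x_j)$ followed by $Z$. This does not decrease the gain and leaves an escape from $x$ other than $Y$. Hence $\gamma(Z)<\gamma(Y_j)$.

Next replace $Z$ by $Y_j$ in $X\triangle N$. By the choice of $j$, the result is again a disjoint union of paths from sources to exits, so it defines a matching. If $X$ is a matching of $H^*\setminus y$, then $X\triangle N$ contains the edge of $Y$ leaving $y$. In that case $x_j$ comes after $y$, and the new matching also leaves $y$ uncovered. The optimality of $X$ gives $\gamma'(Z)\ge\gamma'(Y_j)$. Finally,
\[
\gamma'(Z)\le\gamma(Z)+\chi_{x_j}-\chi_z,\qquad
\gamma'(Y_j)=\gamma(Y_j)+\chi_{x_j}-\sum_{e\in Y_j}|w'_e-w_e|.
\]
Together these relations give \eqref{eq:reroute}.
\end{proof}

Let $X$ be a MWM of $H^*$ for any weights $(w',\nu')$ with $\nu'\ge-\Lambda$. Let $g,g'\in X\setminus N$ be two edges on a path in $X\triangle N$, and let $P$ be the part of the path strictly between them. We may remove $g$ and $g'$ from $X$ and switch along $P$, which uncovers two vertices. This cannot improve $X$, so
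\begin{equation}\label{eq:cut}
w'(P\cap N)-w'(P\setminus N)\le w'_g+w'_{g'}+2\Lambda,
\end{equation}
where $w'(\cdot)$ denotes the sum of the edge weights.

Choose $a<b$ with $b-a>2\Gamma$ and
\[
p:=\min\{F((-\infty,a]),F([b,\infty))\}>0.
\]
An edge $e$ of $H$ is \emph{extreme} if $e\in N$ and $\xi_e\ge b$, or if $e\notin N$ and $\xi_e\le a$. If $g$, $g'$ and the edges of $P$ are all extreme for the weights $w'$, then \eqref{eq:cut} gives $|P\cap N|(b-a-2\Gamma)\le a+\Gamma+2\Lambda$. Hence there is an integer $K=K(F,\Gamma,\Lambda)\ge1$ such that, for every $X$ as above,
\begin{equation}\label{eq:seal}
\text{no path in $X\triangle N$ has $K$ consecutive extreme edges.}
\end{equation}

\section{Correlation decay}\label{sec:decay}
\subsection{Local modification at a pivotal vertex}\label{sec:surgery}
For an integer $J\ge1$, put
\[
n=(2K+4)J,\qquad R=n+K,\qquad L=D^{2R+1}.
\]
A ball of radius $2R$ has at most $L$ vertices. Since $L(n+1)(2D)^n$ grows only exponentially in $J$, we can fix $\varepsilon>0$ such that
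\begin{equation}\label{eq:eps}
3(n+1)(2D)^n(2\varepsilon/p)^J\le\frac1{8L}\qquad\text{for all }J\ge1.
\end{equation}

Now let $\Delta\in(0,1]$. As $F$ is atomless, $F$-almost every $t$ satisfies $F((t,t+\Delta])>0$ and $F([t-\Delta,t))>0$. So we can choose $\kappa\in(0,p]$ with $a\le1/\kappa$, and a Borel set $\cG$ with $F(\cG)\ge1-\varepsilon$, such that
\begin{equation}\label{eq:good}
t\le1/\kappa,\quad F([t+\kappa,t+\Delta])\ge\kappa,\quad F([t-\Delta,t-\kappa])\ge\kappa\qquad\text{for }t\in\cG.
\end{equation}
Finally, fix $J$ with
\begin{equation}\label{eq:J}
J\kappa>2/\kappa+2\Gamma+4\Lambda.
\end{equation}
This determines $n$, $R$ and $L$. Constants $C$ below may depend on all these parameters, but not on $H,o,c,\nu,s$. Let $\bB_x$ be the subgraph of $H$ induced by the vertices within distance $R$ of $x$.

We attach four auxiliary variables to each edge, independently for different edges. The variables $\xi_e^+$ and $\xi_e^-$ are independent of $\xi_e$, and have the law $F$ conditioned on $[b,\infty)$ and on $(-\infty,a]$ respectively. Given $\xi_e=t\in\cG$, the variables $\xi_e^\uparrow$ and $\xi_e^\downarrow$ have the law $F$ conditioned on $[t+\kappa,t+\Delta]$ and on $[t-\Delta,t-\kappa]$ respectively. If $\xi_e\notin\cG$, both equal $\xi_e$.

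A \emph{selection} at $x$ is a configuration that uses one of the five values $\xi_e,\xi_e^\pm,\xi_e^\uparrow,\xi_e^\downarrow$ on each edge of $\bB_x$, and $\xi_e$ on all other edges. Each of the five variables has law at most $(2/\kappa)F$, and there are boundedly many selections. Therefore all selections are almost surely generic, and every measurable set $\mathcal A$ of configurations satisfies
\begin{equation}\label{eq:select}
\prob(\text{some selection at $x$ lies in }\mathcal A)\le C\,\prob(\xi\in\mathcal A).
\end{equation}

Given $x$, and hence $N$, call an edge \emph{stuck} if it is not extreme and $\xi_e\notin\cG$. Call $x$ \emph{obstructed} if it is pivotal and some path of length $n$ in $H$ starting at $x$ contains at least $J$ stuck edges. Our first lemma shows that obstructed vertices are a small fraction of the pivotal ones, however unlikely it is for a given vertex to be pivotal.

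\begin{lem}\label{lem:transfer}
For $0\le\lambda\le1/R$,
\[
\sum_{x:|x|>R}e^{\lambda|x|}\,\prob(x\text{ is obstructed})\le\frac1{8L}\sum_ye^{\lambda|y|}I_y.
\]
\end{lem}

\begin{proof}
Fix $x$ with $|x|>R$, a path $Q$ of length $n$ from $x$, and a set $S$ of $J$ edges of $Q$. Suppose that $x$ is pivotal and that all edges of $S$ are stuck. Replace $\xi_e$ by $\xi_e^+$ for $e\in S\cap N$ and by $\xi_e^-$ for $e\in S\setminus N$. This is a push. We claim that some vertex of $Q$ is pivotal for the new weights.

Suppose that $x$ is no longer pivotal, so that the new MWM of $H^*$ has the same state as $N$. Lemma~\ref{lem:reroute} with $\chi=0$ shows that $S$ meets the original route. Let $y$ be the odd endpoint of the last edge of $S$ on that route. It is an interior vertex of the route and differs from $o$, since $|x|>n$. Let $X$ be the new MWM of $H^*\setminus y$. If $X$ had the same state as $N$, the vertex $x_j$ in Lemma~\ref{lem:reroute} would come after $y$. Then $Y_j$ would contain no edge of $S$, and \eqref{eq:reroute} would read $0<0$. So $y$ is pivotal, and the claim follows.

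For each of the $2^J$ choices of signs on $S$, the new configuration is independent of $(\xi_e)_{e\in S}$, and its law is at most $p^{-J}$ times the law of $\xi$. Also, the values $\xi_e$, $e\in S$, all lie outside $\cG$ with probability at most $\varepsilon^J$. Hence
\[
\prob(x\text{ is pivotal and all edges of $S$ are stuck})\le(2\varepsilon/p)^J\sum_{y\in Q}I_y.
\]
A given $y$ lies on at most $(n+1)D^n$ oriented paths $Q$, each with at most $2^n$ subsets $S$. Moreover $e^{\lambda|x|}\le3e^{\lambda|y|}$ for $y\in Q$. Summing and using \eqref{eq:eps} completes the proof.
\end{proof}

\begin{lem}\label{lem:surgery}
Let $|x|>R$. Almost surely, if $x$ is pivotal and not obstructed, there are two selections $\xi^1,\xi^2$ at $x$, both pushes of $\xi$, with the following properties.
\begin{enumerate}
\item[(a)] They differ on a single edge $e$ of $\bB_x$, where $\xi^1_e\in\cG$ and $|\xi_e^1-\xi_e^2|\le\Delta$.
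\item[(b)] The vertex $x$ is pivotal for $\xi^1$ but not for $\xi^2$.
\item[(c)] Let $\xi'$ lie on the segment from $\xi^1$ to $\xi^2$. Let $\chi$ and $\nu'$ be as in Lemma~\ref{lem:reroute}, with $\nu'\ge-\Lambda$. Suppose that a MWM $X$ of $H^*$ for $(\xi'+c,\nu')$ has the same state as $N$. Then $\chi_z<\Delta$ for some vertex $z$ of $\bB_x$. If $\chi=0$, then $X\triangle N$ is an escape from $x$ that ends in $\bB_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Starting from $\xi$, repeat the following two steps for as long as $x$ is pivotal.
\begin{enumerate}
\item[(i)] Consider the edges of $\bB_x$ that are off the current route and are not currently extreme. Give each of them the value $\xi_e^+$ if $e\in N$, and $\xi_e^-$ otherwise.
\item[(ii)] Among the first $n$ edges of the route, choose an edge $e$ that still has its original value, with $\xi_e\in\cG$. Give it the value $\xi_e^\uparrow$ if $e\in N$, and $\xi_e^\downarrow$ otherwise. We say that $e$ has been \emph{stepped}.
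\end{enumerate}
Every change is a push, so $N$ never changes. Step (i) preserves the gain of the route and does not increase any other gain, so it preserves the route. Step (ii) may change the route. Every route has more than $n$ edges, because $|x|>R$.

We check that step (ii) is always possible. Suppose that at some stage it is not. Divide the first $n$ edges of the route into an initial group of $2J$ edges, then $2J$ groups of $K$ edges, then a final group of $2J$ edges. Fewer than $J$ of these $n$ edges were stuck in the original configuration. So the initial and final groups contain edges $g,g'\notin N$ that were not stuck, and the current weights of $g$ and $g'$ are at most $1/\kappa+\Gamma$.

By \eqref{eq:seal}, each of the $2J$ middle groups contains an edge that is not currently extreme. Such an edge was never changed in step (i). Since it is not available for step (ii), it either was stuck or has been stepped. So the part $P$ of the route between $g$ and $g'$ contains more than $J$ stepped edges, each of which has been pushed by at least $\kappa$.

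Switching $N$ along $P$ uncovers two vertices and cannot improve $N$. The original weights therefore satisfy $w(P\cap N)-w(P\setminus N)\ge-2\Lambda$, and the current weights $w'$ satisfy
\[
w'(P\cap N)-w'(P\setminus N)\ge J\kappa-2\Lambda.
\]
By \eqref{eq:cut}, the left side is at most $2/\kappa+2\Gamma+2\Lambda$. This contradicts \eqref{eq:J}.

No edge is stepped twice, so the procedure stops, and it can only stop after step (ii). Let $\xi^1$ and $\xi^2$ be the configurations just before and just after the last step. Then (a) and (b) hold. Let $Y$ be the route for $\xi^1$. The edge $e$ is among the first $n$ edges of $Y$, and all edges of $\bB_x$ off $Y$ are extreme.

For (c), apply Lemma~\ref{lem:reroute} to the push from $\xi^1$ to $\xi'$. By \eqref{eq:reroute}, we have $e\in Y_j$ and $\chi_z<\Delta$. In particular $j<n$, so $x_0,\dots,x_j$ are within distance $n$ of $x$. Suppose that $Z$ reaches distance $R=n+K$ from $x$. Then it contains $K$ consecutive edges of $\bB_x$, each having an endpoint at distance greater than $n$ from $x$. These edges are not on $(x_0,\dots,x_j)$, and by the choice of $j$ they are not on $Y_j$ either. They are therefore extreme, contrary to \eqref{eq:seal}. Thus $z$ lies in $\bB_x$.

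Finally, if $\chi=0$, any component of $X\triangle N$ not starting at $x$ would have negative gain. So $X\triangle N$ is an escape from $x$, and $Z$ is its last part.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The main step is a stability estimate that is uniform in the size of the graph. We write $\B^c$ for $\B(o,H)$ when the offsets are $c$.

\begin{prop}\label{prop:stable}
For every $\Delta\in(0,1]$ there is $C=C(D,F,\Gamma,\Lambda,\Delta)$ with the following property. If $|c_e|,|c'_e|\le\Gamma$ and $|c_e-c'_e|\le\theta$ for all $e$, then
\[
\prob(\B^c>s)\le\prob(\B^{c'}>s-\Delta)+C\omega(\theta)\qquad\text{for all }s\in\R.
\]
\end{prop}

\begin{proof}
By right continuity we may assume $s\notin\{\nu_o,\nu_o+\Delta\}$. Take the parameters of Section~\ref{sec:surgery} with $\Lambda+1$ in place of $\Lambda$. Independently for each edge, use the offset $c'_e$ with probability $t$ and $c_e$ otherwise. Let $(\eta_y)_{y\in V(H)}$ be independent Bernoulli variables with mean $q$, and set
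\[
\zeta_v:=\Delta\max\{\eta_y:\operatorname{dist}(y,v)\le R\},\qquad\Theta(t,q):=\prob(f(\zeta)>s).
\]
Pivotality now refers to the monomer weights $\nu+\sigma\zeta$. We apply Lemmas~\ref{lem:transfer} and~\ref{lem:surgery} conditionally on $\eta$ and on the offsets.

The function $\Theta$ is a polynomial. By Lemma~\ref{lem:basic}(a) it is nondecreasing in $q$, and
\[
\Theta(0,0)=\prob(\B^c>s),\qquad\Theta(1,1)=\prob(\B^{c'}>s-\Delta).
\]
Russo's formula gives
\[
\partial_q\Theta=\Pi:=\sum_y\prob\big(\text{switching $\eta_y$ changes the state of }\M_{H^*}\big).
\]

\smallskip\noindent\textbf{Step 1: the derivative in $t$.}
Let $e=(uv)$ with $u\in V_+\setminus\{o\}$, and condition on everything except $w_e$. By Lemma~\ref{lem:basic}(c), the values of $w_e$ for which the bonus exceeds $s$ form a half-line, the whole line or the empty set. So changing the offset of $e$ changes the conditional probability by at most $\omega(\theta)$. The outer terms in \eqref{eq:mono} do not depend on $w_e$, and there is no change at all unless $s$ lies between them. When it does, $u$ or $v$ is pivotal. Hence the contribution of $e$ to $\partial_t\Theta$ is at most $\omega(\theta)(I_u+I_v)$ in absolute value. The edges at $o$ contribute at most $D\omega(\theta)$ in total, so
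\begin{equation}\label{eq:dt}
|\partial_t\Theta|\le D\omega(\theta)\Big(1+\sum_xI_x\Big).
\end{equation}

\smallskip\noindent\textbf{Step 2: counting pivotal vertices.}
Let $1/(4L)\le q\le1/(2L)$. We show that
\begin{equation}\label{eq:key}
\sum_xI_x\le C(1+\Pi).
\end{equation}
Fix $x$ with $|x|>R$, and let $U_x$ be the set of vertices within distance $2R$ of $x$. Let $\cD_x$ be the event that the state of $\M_{H^*}$ is not constant as $(\eta_y)_{y\in U_x}$ ranges over all its values. This event does not depend on those variables. When it occurs, there is a value of them at which switching a single $\eta_y$ changes the state. Each value has probability at least $(4L)^{-L}$, and each $y$ belongs to at most $L$ of the sets $U_x$. Therefore
\begin{equation}\label{eq:D}
\sum_{x:|x|>R}\prob(\cD_x)\le C\Pi.
\end{equation}

Consider two operations on $\eta$. The first sets $\eta_x=1$, which makes $\zeta=\Delta$ on $\bB_x$. The second sets $\eta=0$ on $U_x$, which makes $\zeta=0$ on $\bB_x$. By \emph{priming} we mean the first operation if $x\in V_+$ and the second if $x\in V_-$. We call $\eta$ \emph{primed} if priming leaves it unchanged. The law of $\eta$ after priming is at most $4L$ times its original law, because $1/q\le4L$ and $(1-q)^{-L}\le2$.

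By Lemma~\ref{lem:basic}(a), priming moves both $\B(o,H)$ and $\B(o,H\setminus x)$ in the direction in which deleting $x$ moves the bonus. So if $x$ is pivotal, then either it is still pivotal after priming or $\cD_x$ occurs. This gives
\begin{equation}\label{eq:prime}
I_x\le\prob(\cD_x)+4L\,\prob(x\text{ is pivotal and $\eta$ is primed}).
\end{equation}

Suppose now that $\eta$ is primed and that $x$ is pivotal and not obstructed. Let $\xi^2$ be the selection from Lemma~\ref{lem:surgery}. For $\xi^2$, the MWM of $H^*$ has the same state as $N$. Apply to $\eta$ the operation opposite to priming. This lowers the monomer weights of even vertices and raises those of odd vertices, by amounts $\chi\ge0$ that equal $\Delta$ throughout $\bB_x$. By Lemma~\ref{lem:surgery}(c), the MWM no longer has the state of $N$. Thus $\cD_x$ occurs for $\xi^2$. Combining \eqref{eq:select} and \eqref{eq:prime}, we obtain
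\[
I_x\le C\,\prob(\cD_x)+4L\,\prob(x\text{ is obstructed}).
\]
Sum over $|x|>R$, using \eqref{eq:D} and Lemma~\ref{lem:transfer} with $\lambda=0$. At most $L$ vertices have $|x|\le R$, so
\[
\sum_xI_x\le L+C\Pi+\frac12\sum_xI_x.
\]
This proves \eqref{eq:key}.

\smallskip\noindent\textbf{Step 3: integration.}
By \eqref{eq:dt} and \eqref{eq:key}, there is a constant $C_0$ such that, for $0\le t\le1$,
\[
\frac{\mathrm d}{\mathrm dt}\,\Theta\Big(t,\frac{1+t}{4L}\Big)\ge\frac{\Pi}{4L}-C_0\omega(\theta)(1+\Pi).
\]
If $4LC_0\omega(\theta)>1$, the proposition is trivial with $C=4LC_0$. Otherwise the right side is at least $-C_0\omega(\theta)$, and
\[
\Theta(0,0)\le\Theta\Big(0,\frac1{4L}\Big)\le\Theta\Big(1,\frac1{2L}\Big)+C_0\omega(\theta)\le\Theta(1,1)+C_0\omega(\theta).\qedhere
\]
\end{proof}

We now prove Theorem~\ref{thm:main}. Fix $\Gamma'>\Gamma$ with $2\Gamma'$ still smaller than the diameter of the support of $F$, and let $r$ be so large that $\Gamma+h/k\le\Gamma'$. By Lemma~\ref{lem:basic}(b), $f(\phi)$ and $f(-\phi)$ are bonuses for two families of offsets that are bounded by $\Gamma'$ and differ by at most $2h/k$. Proposition~\ref{prop:stable} gives
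\[
\prob(f(\phi)>s)\le\prob(f(-\phi)>s-\Delta)+C\omega(2h/k).
\]
Note that $\nu_o\le f(-\phi)\le f(\phi)$. Integrating over $\nu_o\le s\le\nu_o+T$ yields
\[
\E\big[\min\{f(\phi),\nu_o+T\}-\min\{f(-\phi),\nu_o+T\}\big]\le\Delta+CT\omega(2h/k).
\]
Since $\phi$ vanishes at $o$ and at its neighbors, the bound \eqref{eq:size} applies to $f(\phi)$. Hence
\[
\E\min\{1,f(\phi)-f(-\phi)\}\le\Delta+CT\omega(2h/k)+D\,\prob(\xi_e>T-\Gamma-2\Lambda).
\]
Let $r\to\infty$, and then let $T\to\infty$ and $\Delta\to0$. We find that $f(\phi)-f(-\phi)\to0$ in probability, uniformly in $(H,o,c,\nu)$. The theorem follows from \eqref{eq:reduce}.\qed

\subsection{Proof of Theorem~\ref{thm:exp}}
Let $\psi$ be the density of $F$. We first show that the path $\sP$ rarely ends far from $o$.

\begin{prop}\label{prop:tail}
Under the hypotheses of Theorem~\ref{thm:exp}, there is $\lambda=\lambda(D,F,\Gamma,\Lambda)>0$ such that $\E e^{\lambda|\sz|}\le7$.
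\end{prop}

\begin{proof}
The number $\varepsilon$ in \eqref{eq:eps} does not depend on $\Delta$. Also, $F$-almost every point is a continuity point of $\psi$ at which $\psi$ is positive. We can therefore fix $\Delta$ so small that $\cG$ can be chosen to satisfy, in addition to \eqref{eq:good},
\[
\psi\ge\Delta\ \text{ on }[t-\Delta,t+\Delta]\qquad\text{for all }t\in\cG.
\]
For $x\ne o$, put
\[
\bar I_x:=\int I_x(s)\,\mathrm ds=\E|\B(o,H)-\B(o,H\setminus x)|.
\]
By \eqref{eq:size} and the finite mean of $F$, we have $\bar I_x\le C$. We claim that, for $|x|>R$,
\begin{equation}\label{eq:end}
\int\prob(x\text{ is pivotal at level $s$ and not obstructed})\,\mathrm ds\le C\,\prob(\sz\in\bB_x).
\end{equation}

For a selection $\tau$ at $x$ and an edge $e$ of $\bB_x$, let $\tau(u)$ be $\tau$ with its value at $e$ replaced by $u$. Almost surely, $\tau(u)$ is generic on $H$ for all but finitely many $u$. We discard the levels $s$ equal to the bonus at one of these exceptional values, for any $\tau$ and $e$. Only finitely many levels are lost. Let $\mathcal U_{\tau,e}$ be the set of $u$ such that $\psi(u)\ge\Delta$ and $\tau(u)$ is generic on $H$ with $\sz\in\bB_x$.

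Suppose that the event in \eqref{eq:end} occurs at a remaining level $s$, and take $\xi^1,\xi^2,e$ from Lemma~\ref{lem:surgery}. By part (b) of that lemma, the bonus equals $s$ at some point $\xi^1(u)$ of the segment from $\xi^1$ to $\xi^2$. By part (a), $\psi(u)\ge\Delta$. At this point $H^*$ has two MWMs, namely $\M_H$ and $\M_{H\setminus o}\cup\{(oo^*)\}$. One of them differs from $N$ by an escape from $x$ to $o^*$. By part (c), the other differs from $N$ by an escape from $x$ to a vertex $z$ of $\bB_x$. The sets of vertices they cover thus differ exactly at $o^*$ and $z$, so $\sz=z$.

It follows that $s$ lies in the image of $\mathcal U_{\xi^1,e}$ under the bonus, viewed as a $1$-Lipschitz function of $u$. By Fubini's theorem, the left side of \eqref{eq:end} is at most
\[
\sum_{\tau,e}\E\operatorname{Leb}(\mathcal U_{\tau,e})\le\Delta^{-1}\sum_{\tau,e}\E F(\mathcal U_{\tau,e})\le C\,\prob(\sz\in\bB_x).
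\]
The last inequality holds because each selection has a product law bounded by a constant times the law of $\xi$. This proves \eqref{eq:end}.

Let $0<\lambda\le1/R$. Integrate Lemma~\ref{lem:transfer} over $s$, add \eqref{eq:end} with weights $e^{\lambda|x|}$, and absorb the obstructed vertices into the left side. We get
\begin{equation}\label{eq:weighted}
\sum_xe^{\lambda|x|}\bar I_x\le C\big(1+\E e^{\lambda|\sz|}\big),
\end{equation}
with $C$ independent of $\lambda$.

Let $e=(uv)$ with $u\in V_+\setminus\{o\}$. As a function of $w_e$, the bonus is monotone and stays between the outer terms of \eqref{eq:mono}. Integrating the absolute value of its derivative against $\psi$ and using Lemma~\ref{lem:basic}(c) gives
\[
\prob(e\in\sP)\le\|\psi\|_\infty(\bar I_u+\bar I_v).
\]
For each $2\le i\le|\sz|$, the path $\sP$ has an edge joining distance $i-1$ to distance $i$. Therefore, by \eqref{eq:weighted},
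\[
\frac{\E e^{\lambda|\sz|}-e^\lambda}{e^\lambda-1}\le\E\sum_{i=2}^{|\sz|}e^{\lambda(i-1)}\le D\|\psi\|_\infty\sum_xe^{\lambda|x|}\bar I_x\le C_1\big(1+\E e^{\lambda|\sz|}\big).
\]
Choosing $\lambda$ with $C_1(e^\lambda-1)\le1/2$ gives $\E e^{\lambda|\sz|}\le2e^\lambda+1\le7$.
\end{proof}

To finish, let $\sz_t$ be the end of $\sP$ for the monomer weights $\nu+t\sigma\phi$, where $|t|\le1$. These weights are at least $-\Lambda-h$, so Proposition~\ref{prop:tail} applies with one value of $\lambda$ for all $t$ and $r$. Since $\phi_v=0$ for $|v|\le k$, Lemma~\ref{lem:basic}(c) gives
\[
\E\big[f(\phi)-f(-\phi)\big]=\int_{-1}^1\E\,\phi_{\sz_t}\,\mathrm dt\le14he^{-\lambda k}.
\]
As $\omega(t)\le\|\psi\|_\infty t$, Theorem~\ref{thm:exp} follows from \eqref{eq:reduce}.\qed

\section{Infinite graphs and positive temperature}\label{sec:cons}
\subsection{Uniqueness of the ground state}
\begin{proof}[Proof of Corollary~\ref{cor:gs}]
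Any subsequential limit of the MWMs of finite graphs increasing to $G$ is a ground state, so one exists. Let $M$ be any ground state, and let $A$ be the set of vertices of $\bB_e^r(G)$ that $M$ matches to vertices outside the ball. As in \cite[Observation 2.1]{LS}, the restriction of $M$ to the ball is the MWM of $\bB_e^r(G)\setminus A$.

Consider the least $r\ge1$ for which all $A\subseteq\partial\bB_e^r(G)$ give the same answer at $e$. It exceeds a given $r$ with probability at most $\varrho_r(G,e)$, so it is almost surely finite by Theorem~\ref{thm:main}. All ground states then agree at $e$, and their common value is determined by the weights in that ball.
\end{proof}

\subsection{Decay uniformly in the temperature}
\begin{proof}[Proof of Corollary~\ref{cor:beta}]
Let $Z_H=\sum_Me^{\beta w_M}$. In a graph $H$, the edge $e=(uv)$ is present with probability
\begin{equation}\label{eq:logistic}
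\frac1{1+e^{-\beta(w_e-T_H^\beta)}},\qquad T_H^\beta:=\frac1\beta\log\frac{Z_{H\setminus e}}{Z_{H\setminus\{u,v\}}}.
\end{equation}
Fix $\delta>0$, and choose $r_0$ with $\delta_{r_0}\le\delta$. There are boundedly many graphs $H=\bB_e^{r_0}(G)\setminus A$. For each of them, $T_H^\beta$ is within $C/\beta$ of the threshold in \eqref{eq:crit}. Moreover, $w_e$ is within $\beta^{-1/2}$ of that threshold with probability at most $\omega(2\beta^{-1/2})$. So there is $\beta_0$, not depending on $G$ or $e$, such that $\varrho_{r_0}^\beta\le2\delta$ for $\beta\ge\beta_0$. For $r>r_0$, conditioning on the edges outside $\bB_e^{r_0}(G)$ gives $\varrho_r^\beta\le2\varrho_{r_0}^\beta\le4\delta$.

For $\beta\le\beta_0$ we use a standard contraction. The quantities $\ell(v,H)=\log(Z_H/Z_{H\setminus v})-\beta\nu_v$ are nonnegative and satisfy
\[
\ell(v,H)=\log\Big(1+\sum_{u\sim v}e^{\beta(w_{(uv)}-\nu_u-\nu_v)}e^{-\ell(u,H\setminus v)}\Big).
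\]
This map is $1$-Lipschitz in the supremum norm. Call $v$ \emph{light} if all its edges have weight at most $b_1$, where $b_1\ge0$, and put $Q=De^{\beta_0(b_1+2\Lambda)}$. At a light vertex the map takes values in $[0,\log(1+Q)]$ and has Lipschitz constant at most $Q/(1+Q)$. Suppose that every path from $v$ to $A$ has at least $i\ge1$ light vertices outside $A$. Induction on the number of vertices of $H$ then gives
\[
|\ell(v,H)-\ell(v,H\setminus A)|\le\Big(\frac Q{1+Q}\Big)^{i-1}\log(1+Q).
\]
The probability that some path with $r$ vertices starting at $v$ has fewer than $r/2$ light vertices is at most $D^r2^{Dr}\prob(\xi_e+\Gamma>b_1)^{r/4}$. This tends to zero if $b_1$ is large. Since
\[
\beta T_H^\beta=\beta(\nu_u+\nu_v)+\ell(u,H\setminus e)+\ell(v,H\setminus u),
\]
formula \eqref{eq:logistic} shows that $\varrho_r^\beta\to0$ uniformly for $\beta\le\beta_0$. As $\delta$ was arbitrary, the corollary follows.
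\end{proof}

\end{document}
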